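\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\title{Sharp asymptotics for the extinction probability\\ of a distylous plant population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-incompatible distylous plant population is doomed once one of its two phenotypes is lost. We determine the probability $q_{x,y}$ of this event up to a factor $1+o(1)$ as the initial size $x+y$ tends to infinity, uniformly in the initial composition and for every death-to-birth ratio $\mu\in(0,1)$. In particular, $q_{x,x}$ is asymptotic to a constant times $x^{1/2}\kappa^{x}$, $x^{3/4}4^{-x}$ or $\mu^{2x}$ according as $\mu<\frac12$, $\mu=\frac12$ or $\mu>\frac12$, where $\kappa$ is the maximum of an elementary function. This settles a conjecture of Alsmeyer and Raschel on the exponential decay rate: it is true for $\mu\ge\frac12$ and false for every $\mu<\frac12$. We also give explicit bounds that are within a constant factor of each other on the whole quadrant, and an exact series for $q_{x,y}$.

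\medskip
\noindent\textbf{Keywords:} extinction probability, nonhomogeneous random walk, branching process, last-exit decomposition, Laplace's method, phase transition

\noindent\textbf{Mathematics Subject Classification:} 60J80, 60J27, 60F10, 92D25
\end{abstract}

\section{Introduction}\label{sec:intro}

A distylous plant species has two floral phenotypes, and self-incompatibility permits fertilization only between plants of different phenotypes. The loss of either phenotype therefore ends reproduction. We study the probability of this loss in the model of \cite{BT}, in the version without pollen limitation that was also considered by \cite{LRT} and \cite{AR}. Its rules are as follows:
\begin{itemize}
\item As long as both phenotypes $\mathsf A$ and $\mathsf B$ are present, each plant produces offspring at rate $r>0$.
\item Each offspring is of phenotype $\mathsf A$ or $\mathsf B$ with probability $\frac12$, whatever the phenotype of its mother.
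\item Each plant dies at rate $d>0$.
\end{itemize}
Put $\mu:=d/r$ and choose the unit of time so that $r=1$. The numbers $(X_t,Y_t)$ of plants of the two phenotypes then form a Markov jump process which moves from $(x,y)\in\N^2=\{1,2,\ldots\}^2$ to
\begin{equation}\label{eq:rates}
(x+1,y),\ \ (x,y+1),\ \ (x-1,y),\ \ (x,y-1)\quad\text{at rates}\quad\frac{x+y}{2},\ \ \frac{x+y}{2},\ \ \mu x,\ \ \mu y,
\end{equation}
respectively. The extinction probability is
\[
q_{x,y}:=\Prob_{x,y}(\tau<\infty),\qquad\tau:=\inf\{t\ge0:X_t\wedge Y_t=0\}.
\]

By Prop.~9 of \cite{BT}, extinction is certain if $\mu\ge1$. Under our \emph{standing assumption} $\mu<1$, the same result gives
\begin{equation}\label{eq:BT}
\mu^{x+y}\ \le\ q_{x,y}\ \le\ 1-(1-\mu^x)(1-\mu^y).
\end{equation}
\cite{LRT} found that
\begin{equation}\label{eq:LRT}
q_{x,y}\ \sim\ (2\mu)^y\,y!\,x^{-y}
\end{equation}
for fixed $y$ and $x\to\infty$. For large $x$ and $y$, the best results known to us are Thms.~1 and 2 of \cite{AR}. For the lower and upper limits $\kappa_*$ and $\kappa^*$ of $q_{x,x}^{1/x}$, they state that
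\begin{equation}\label{eq:AR}
\mu^2\vee\left[\frac\mu4\left(1+\frac{\mu}{2(1+\mu)}\right)\right]\ \le\ \kappa_*\ \le\ \kappa^*\ <\ \mu.
\end{equation}
The existence of the limit was left open. On the basis of simulations and a heuristic argument, these authors conjectured that
\begin{equation}\label{eq:conj}
\kappa_*=\kappa^*=\begin{cases}\mu/2,&\text{if }\mu<\frac12,\\ \mu^2,&\text{if }\mu\ge\frac12.\end{cases}
\end{equation}

We determine the asymptotic behavior of $q_{x,y}$ itself, however $(x,y)$ tends to infinity (Thm.~\ref{thm:uniform}). On the diagonal (Thm.~\ref{thm:diag}), it follows that the limit $\kappa$ of $q_{x,x}^{1/x}$ exists. The predicted transition at $\mu=\frac12$ does occur, and the second line of \eqref{eq:conj} is correct. The first line fails for every $\mu<\frac12$, and we give the correct value.

Our approach is to let the process continue beyond $\tau$ as a branching process and to count how often it leaves the axes. The mean of this count is an explicit one-dimensional integral. A last-exit decomposition compares it with $q_{x,y}$. No exponential accuracy is lost in this comparison, because a process that has just left an axis has a uniformly positive chance of never coming back.

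The branching process and its generating functions are described in Sec.~\ref{sec:model}. The results are stated and interpreted in Sec.~\ref{sec:results} and proved in Sec.~\ref{sec:lastexit}--\ref{sec:additional}. Throughout, we write
\[
n:=x+y,\qquad\theta:=x/n,\qquad\zeta=\zeta(t):=e^{-(1-\mu)t}.
\]
Asymptotic statements for $n\to\infty$ are \emph{uniform} over all admissible $(x,y)\in\N^2$ with $x+y=n$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $x,y,t$.

\section{The model as a branching process}\label{sec:model}

\subsection{Continuation beyond the axes}

From now on, let the rates \eqref{eq:rates} apply on all of $\N_0^2$, so that only the origin is absorbing. This does not affect $q_{x,y}$, and it makes $(X_t,Y_t)_{t\ge0}$ a two-type Markov branching process, as observed in Subsec.~2.1 of \cite{AR}. The total size $N_t:=X_t+Y_t$ is a linear birth and death process. It dies out with probability $\mu^n$, and by \cite{Kendall},
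\begin{equation}\label{eq:F}
F_t(z):=\Erw(z^{N_t}\mid N_0=1)=1-\frac{(1-\mu)(1-z)}{1-z+(z-\mu)\zeta}.
\end{equation}
By the gambler's ruin formula, $N_t$ leaves a state $k\ge1$ for good with probability $\frac{1-\mu}{(1+\mu)(1-\mu^k)}$. Starting from $k$, it thus spends a mean time $\frac{1-\mu^k}{k(1-\mu)}$ there. It reaches $k$ with probability $\mu^{n-k}$ from $n\ge k$, and with probability $\frac{1-\mu}{1-\mu^k}$ from $1$. Hence
\begin{equation}\label{eq:green}
\int_0^\infty\Prob(N_t=k\mid N_0=n)\,dt=\begin{cases}\mu^{n-k}\,\dfrac{1-\mu^k}{k(1-\mu)},&\text{if }n\ge k,\\[2mm] 1/k,&\text{if }n=1.\end{cases}
\end{equation}

Call a jump $(k,0)\to(k,1)$ or $(0,k)\to(1,k)$ an \emph{exit at level $k$}. Under $\Prob_{x,y}$, the mean number of jumps $(k,0)\to(k,1)$ is
\[
g_k(x,y):=\frac k2\int_0^\infty\Prob_{x,y}(X_t=k,\,Y_t=0)\,dt.
\]
By symmetry, the mean number of exits at level $k$ is $G_k(x,y):=g_k(x,y)+g_k(y,x)$. We put
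\[
I(x,y):=\sum_{k\ge1}g_k(x,y),\qquad Q(x,y):=\sum_{k\ge1}G_k(x,y)=I(x,y)+I(y,x).
\]

\subsection{Generating functions}

\begin{lemma}\label{lem:gf}
For $|a|\le1$, we have $\Erw_{x,y}(a^{X_t};\,Y_t=0)=U^xV^y$, where
\[
U=F_t(a/2)+W,\qquad V=F_t(a/2)-W,\qquad W=\frac{(1-\mu)\,a\,e^{-t}}{2(1-\mu\zeta)-a(1-\zeta)}.
\]
Moreover, $|W|\le e^{-t}$.
\end{lemma}

\begin{proof}
The product form is the branching property, with $U$ and $V$ the expectations under $\Prob_{1,0}$ and $\Prob_{0,1}$. With $\Sigma:=(U+V)/2$, the backward equations are
\begin{equation}\label{eq:backward}
\partial_tU=\mu-(1+\mu-\Sigma)U,\qquad\partial_tV=\mu-(1+\mu-\Sigma)V,
\end{equation}
and $(U,V)=(a,0)$ at $t=0$. Thus $\partial_t\Sigma=(1-\Sigma)(\mu-\Sigma)$, which gives $\Sigma=F_t(a/2)$. The function $W:=(U-V)/2$ solves $\partial_tW=-(1+\mu-\Sigma)W$, so $e^tW/(1-\Sigma)$ is constant and equal to $a/(2-a)$. This is the stated formula. Its denominator has modulus at least $1+(1-2\mu)\zeta\ge1-\mu$.
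\end{proof}

Let $u(t),v(t)$ be the values of $U,V$ at $a=1$, and let $\tilde u(t),\tilde v(t)$ be their derivatives with respect to $a$ at that point. Explicitly,
\begin{gather}
u=s+w,\qquad v=s-w,\qquad s:=1-\frac{1-\mu}{1+(1-2\mu)\zeta},\qquad w:=(1-s)e^{-t},\label{eq:uv}\\
\tilde u,\tilde v=\frac{2(1-\mu)\left[(1-\mu)\zeta\pm e^{-t}(1-\mu\zeta)\right]}{(1+(1-2\mu)\zeta)^2},\label{eq:tilde}
\end{gather}
with the plus sign for $\tilde u$. For $\theta\in[0,1]$ and $t>0$, define
\[
\Phi_\theta:=\theta\log u+(1-\theta)\log v,\qquad m_\theta:=\theta\,\frac{\tilde u}{u}+(1-\theta)\,\frac{\tilde v}{v}.
\]
Since $I(x,y)=\frac12\int_0^\infty\Erw_{x,y}(X_t;\,Y_t=0)\,dt$, Lem.~\ref{lem:gf} gives
\begin{equation}\label{eq:I}
I(x,y)=\frac n2\int_0^\infty m_\theta(t)\,e^{n\Phi_\theta(t)}\,dt.
\end{equation}

The functions $u,v,\tilde u,\tilde v$ are analytic, and their probabilistic meaning shows that they are positive for $t>0$. As $t\downarrow0$,
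\begin{equation}\label{eq:small}
u=1-\tfrac t2+O(t^2),\qquad v=\mu t+O(t^2),\qquad\tilde u=1+O(t),\qquad\tilde v=O(t).
\end{equation}
Further, $s$ lies between $\frac12$ and $\mu$, we have $1-u=(1-s)(1-e^{-t})$, and $u,v\to\mu$ as $t\to\infty$. Consequently, for all $t>0$,
\begin{equation}\label{eq:basic}
u\le e^{-c(t\wedge1)},\qquad v\le(\mu\vee\tfrac12)\wedge Ct,\qquad0<m_\theta\le C\zeta.
\end{equation}
In particular, $Q(x,y)$ is finite.

\subsection{Related work}

In the variables $1/U$ and $1/V$, the system \eqref{eq:backward} is the characteristic system solved in Sec.~3.2 of \cite{LRT}. There it is used to express the generating function of the $q_{x,y}$ through the unknown values $q_{k,1}$. Those values also occur in our Lem.~\ref{lem:lastexit}, but in a sum of positive terms, which is what makes estimates possible. Last-exit decompositions of hitting probabilities are classical, see \cite{Spitzer} and \cite{Chung}. Approximating the probability of a rare event by a mean number of exits is in the spirit of \cite{Aldous}. The only earlier result on $q_{x,y}$ that enters our proofs is \eqref{eq:BT}.

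\section{Results}\label{sec:results}

\subsection{Statement of main results}

For $\mu>\frac12$, define the constant
\begin{equation}\label{eq:L}
L_\mu:=\frac1{1-\mu}\sum_{k\ge1}\frac{1-q_{k,1}}{(2\mu)^k}.
\end{equation}
We will see that $1<L_\mu<\frac{2\mu+1}{2\mu-1}$. Our first theorem compares $q_{x,y}$ with the explicit integral $Q(x,y)$.

\begin{theorem}\label{thm:bounds}
For all $x,y\in\N$,
\begin{equation}\label{eq:bounds}
\mu^{x+y}+(1-\mu)^2\,Q(x,y)\ \le\ q_{x,y}\ \le\ \mu^{x+y}+Q(x,y).
\end{equation}
Furthermore, as $n\to\infty$,
\begin{enumerate}
\item[\rm(a)] $\mu^n=o(Q(x,y))$ and $q_{x,y}\sim Q(x,y)$ if $\mu\le\frac12$;
\item[\rm(b)] $q_{x,y}\sim Q(x,y)+\bigl(L_\mu-\frac2{2\mu-1}\bigr)\mu^n$ if $\mu>\frac12$.
\end{enumerate}
\end{theorem}

The next theorem needs some notation, which is justified by Lem.~\ref{lem:shape}. Let $\mu\ne\frac12$. There is a number $\bar\theta$, with $\bar\theta=0$ if $\mu<\frac12$ and $\bar\theta\in(\frac12,1)$ if $\mu>\frac12$, such that for $\theta\in(\bar\theta,1)$ the function $\Phi_\theta$ has exactly one local maximum on $(0,\infty)$. Denote its location by $t_\theta$ and put
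\[
\Psi(\theta):=\Phi_\theta(t_\theta),\qquad\alpha(\theta):=\frac{m_\theta(t_\theta)}{2\sqrt{(1-\theta)\,|\Phi_\theta''(t_\theta)|}},\qquad S(x,y):=y!\left(\frac ey\right)^{y}\alpha(\theta)\,e^{n\Psi(\theta)}.
\]
The function $\Psi$ is strictly increasing. If $\mu>\frac12$, there is a unique $\theta_c\in(\bar\theta,1)$ with $\Psi(\theta_c)=\log\mu$, and we fix an arbitrary $\theta_1\in(\bar\theta,\theta_c)$.

\begin{theorem}\label{thm:uniform}
As $n=x+y\to\infty$, the following hold uniformly in $x\ge y\ge1$.
\begin{enumerate}
\item[\rm(a)] If $\mu<\frac12$, then $q_{x,y}\sim S(x,y)+S(y,x)$.
\item[\rm(b)] If $\mu=\frac12$, then, with a standard normal random variable $\xi$,
\[
q_{x,y}\ \sim\ \binom nx^{-1}n^{1/4}\;\Erw\left|\xi+\frac{x-y}{\sqrt n}\right|^{-1/2}.
\]
\item[\rm(c)] If $\mu>\frac12$, then $q_{x,y}\sim L_\mu\,\mu^n+S(x,y)\,\mathbf 1_{\{\theta\ge\theta_1\}}$.
\end{enumerate}
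\end{theorem}

On the diagonal, we obtain the answer to conjecture \eqref{eq:conj}.

\begin{theorem}\label{thm:diag}
The limit $\kappa=\lim_{x\to\infty}q_{x,x}^{1/x}$ exists and is given by
\begin{equation}\label{eq:kappa}
\kappa=\sup_{0<z<1}\frac{\bigl(\mu+(1-2\mu)z^{1-\mu}\bigr)^2-(1-\mu)^2z^2}{\bigl(1+(1-2\mu)z^{1-\mu}\bigr)^2}.
\end{equation}
We have $\kappa=\mu^2$ if $\mu\ge\frac12$, whereas $\mu^2<\kappa<\mu/2$ if $\mu<\frac12$. More precisely, as $x\to\infty$,
\[
q_{x,x}\ \sim\ \begin{cases}
\sqrt{8\pi}\,\alpha(\tfrac12)\,x^{1/2}\,\kappa^x,&\text{if }\mu<\frac12,\\[1mm]
\Gamma(\tfrac14)\,x^{3/4}\,4^{-x},&\text{if }\mu=\frac12,\\[1mm]
L_\mu\,\mu^{2x},&\text{if }\mu>\frac12.
\end{cases}
\]
\end{theorem}

For example, \eqref{eq:kappa} gives $\kappa\approx0.0406$ for $\mu=0.1$ and $\kappa\approx0.1067$ for $\mu=0.25$, against the conjectured values $0.05$ and $0.125$.

\subsection{Interpretation of the results}

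The following comments are not used in the proofs.
\begin{itemize}
\item The two terms in Thm.~\ref{thm:uniform}(c) reflect two ways of losing a phenotype. The term $S(x,y)$ comes from times near $t_\theta$, when the other phenotype is still abundant. The term $L_\mu\mu^n$ comes from a collapse of the whole population.
\item The threshold $\frac12$ has a simple explanation. A collapse to size $k$ has probability $\mu^{n-k}$. It takes so long that all founders have died, so the $k$ remaining plants share one phenotype with probability about $2^{1-k}$. This leads to the series $\sum_k(2\mu)^{-k}$, which is dominated by bounded $k$ exactly when $\mu>\frac12$.
\item For $\mu>\frac12$ there is a second transition, now in the initial composition. Within any cone $(x\vee y)/n\le\theta_c-\varepsilon$, we have $q_{x,y}\sim L_\mu\mu^n$. There, self-incompatibility multiplies the extinction probability $\mu^n$ of an ordinary birth and death process only by a constant. Beyond $\theta_c$, the factor grows exponentially with $n$.
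\end{itemize}

\subsection{Two additional results}

Near the axes, Thm.~\ref{thm:uniform} recovers \eqref{eq:LRT} and extends its range.

\begin{corollary}\label{cor:axis}
The relation \eqref{eq:LRT} holds whenever $x\to\infty$ and $1\le y=o(\sqrt x)$.
\end{corollary}

We have no closed form for the $q_{k,1}$, and hence none for $L_\mu$. They are, however, given by a geometrically convergent series whose terms are built from the explicit functions in Lem.~\ref{lem:gf}. Let $K$ be the matrix with entries $K(j,k):=G_k(j,1)$, acting on $\ell^\infty(\N)$, and put
\[
\rho:=\mu(2-\mu),\qquad M:=\Id-(1-\rho^2)(\Id+K),\qquad\mathbf f:=(1-\mu^{j+1})_{j\ge1}.
\]

\begin{proposition}\label{prop:series}
The operator $M$ is bounded with spectral radius at most $\rho<1$, and for all $x,y\in\N$,
\[
(1-q_{k,1})_{k\ge1}=(1-\rho^2)\sum_{i\ge0}M^i\mathbf f,\qquad
q_{x,y}=\mu^{x+y}+(1-\rho^2)\sum_{i\ge0}\sum_{k\ge1}G_k(x,y)\,(M^i\mathbf f)_k.
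\]
For any $\rho_1\in(\rho,1)$, truncating the last series at $i=l$ causes a relative error $O(\rho_1^l)$, uniformly in $(x,y)\in\N^2$.
\end{proposition}

\section{Last-exit analysis and proof of Thm.~\ref{thm:bounds}}\label{sec:lastexit}

\subsection{The decomposition and its terms}

\begin{lemma}\label{lem:lastexit}
For all $(x,y)\in\N_0^2\setminus\{(0,0)\}$,
\begin{equation}\label{eq:lastexit}
q_{x,y}=\mu^{x+y}+\sum_{k\ge1}(1-q_{k,1})\,G_k(x,y).
\end{equation}
In particular,
\begin{equation}\label{eq:identity}
\sum_{k\ge1}2^{-k}(1-q_{k,1})=1-\mu.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q(x,y)<\infty$, there are a.s.\ only finitely many exits. Each jump from a point of the axes other than the origin is an exit with conditional probability $\frac1{2(1+\mu)}$. Hence a path that avoids the origin a.s.\ does not stay on the axes forever. Up to a null set, $\{\tau<\infty\}$ is therefore the disjoint union of the event that the origin is reached and the events
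\[
E_j:=\{\text{the $j$th exit occurs, and the axes are never visited afterwards}\},\qquad j\ge1.
\]
The origin is reached with probability $\mu^{x+y}$. By the strong Markov property and $q_{k,1}=q_{1,k}$,
\[
\Prob_{x,y}(E_j)=\sum_{k\ge1}(1-q_{k,1})\,\Prob_{x,y}(\text{the $j$th exit occurs and is at level $k$}).
\]
Summation over $j$ gives \eqref{eq:lastexit}. For \eqref{eq:identity}, take $(x,y)=(1,0)$. Then $q_{1,0}=1$, and $G_k(1,0)=2^{-k}$ by $U+V=2F_t(a/2)$ and \eqref{eq:green}.
\end{proof}

\begin{lemma}\label{lem:qk}
As $k\to\infty$, $q_{k,1}=O(1/k)$.
\end{lemma}

\begin{proof}
Lem.~\ref{lem:lastexit} gives $q_{k,1}\le\mu^{k+1}+I(k,1)+I(1,k)$. By \eqref{eq:I} and \eqref{eq:basic}, $I(1,k)\le Ck(\mu\vee\frac12)^k$ and
\[
I(k,1)\le Ck\int_0^\infty e^{-ck(t\wedge1)}(t\wedge1)\,\zeta\,dt=O(1/k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Gk}
For each fixed $k$, as $n\to\infty$,
\[
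\frac{G_k(x,y)}{\mu^n}\ \to\ \gamma_k:=\frac{(2\mu)^{-k}-2^{-k}}{1-\mu}.
\]
The sum $\sum_k\gamma_k$ is infinite if $\mu\le\frac12$ and equals $\frac2{2\mu-1}$ otherwise.
\end{lemma}

\begin{proof}
Let $|a|=\mu/2$. Each of $|U|$, $|V|$ and $|F_t(a/2)|$ is at most $F_t(\mu/2)$, by the definition of these functions as expectations. By \eqref{eq:F}, $F_t(\mu/2)\le\mu(1-\frac{1-\mu}2\zeta)\le\mu e^{-c\zeta}$. Since $|W|\le e^{-t}$, replacing the factors of $U^xV^y$ one at a time yields
\[
|U^xV^y-F_t(a/2)^n|\le n\,e^{-t}\,(\mu e^{-c\zeta})^{n-1}.
\]
Cauchy's estimate for the coefficient of $a^k$ now gives
\[
\left|\Prob_{x,y}(X_t=k,\,Y_t=0)-2^{-k}\,\Prob_{x,y}(N_t=k)\right|\le(2/\mu)^k\,n\,e^{-t}\,(\mu e^{-c\zeta})^{n-1}.
\]
As $e^{-t}=\zeta^{1/(1-\mu)}$, the integral of the right side over $t>0$ is $O(\mu^nn^{-\mu/(1-\mu)})$. With \eqref{eq:green}, we obtain $g_k(x,y)/\mu^n\to\gamma_k/2$, and the same holds for $g_k(y,x)$. The last assertion follows by summing two geometric series.
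\end{proof}

\subsection{Proof of Thm.~\ref{thm:bounds}}

By \eqref{eq:BT}, $(1-\mu)^2\le1-q_{k,1}\le1$, so \eqref{eq:bounds} follows from \eqref{eq:lastexit}.

Lem.~\ref{lem:Gk} and Fatou's lemma give $\liminf_{n\to\infty}Q(x,y)/\mu^n\ge\sum_k\gamma_k$. Hence $\mu^n=O(Q(x,y))$ in all cases, and $\mu^n=o(Q(x,y))$ if $\mu\le\frac12$. Rewrite \eqref{eq:lastexit} as $q_{x,y}=\mu^n+Q(x,y)-\sum_kq_{k,1}G_k(x,y)$. For fixed $l$, Lem.~\ref{lem:qk} and \ref{lem:Gk} then show that
\[
\left|q_{x,y}-Q(x,y)-\Bigl(1-\sum_{k\le l}\gamma_kq_{k,1}\Bigr)\mu^n\right|\le\frac Cl\,Q(x,y)+o(\mu^n).
\]
Letting $n\to\infty$ and then $l\to\infty$ proves (a).

If $\mu>\frac12$, the same passage to the limit gives
\[
q_{x,y}=Q(x,y)+\Bigl(1-\sum_{k\ge1}\gamma_kq_{k,1}\Bigr)\mu^n+o(Q(x,y)),
\]
and the error is $o(q_{x,y})$ by \eqref{eq:bounds}. By \eqref{eq:identity}, $L_\mu=1+\sum_k\gamma_k(1-q_{k,1})$. Thus the coefficient of $\mu^n$ equals $L_\mu-\frac2{2\mu-1}$, which proves (b). The same formula shows $1<L_\mu<\frac{2\mu+1}{2\mu-1}$.\qed

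\section{Saddle-point analysis and proof of Thm.~\ref{thm:uniform}}\label{sec:saddle}

\subsection{The shape of the exponent}

Put $b:=1+\mu-s$. By \eqref{eq:backward}, $s'=(1-s)(\mu-s)$ and $w'=-bw<0$, while
\[
A:=\frac{u'}u=\frac\mu u-b,\qquad B:=\frac{v'}v=\frac\mu v-b
\]
satisfy $A<B$, $A'=s'-A(A+b)$ and $B'=s'-B(B+b)$. Define
\[
\Theta:=\frac B{B-A},\qquad H:=s'+AB.
\]
Then $A'B-AB'=(B-A)H$, and therefore
\begin{equation}\label{eq:Theta}
\Phi_\theta'=(B-A)(\Theta-\theta),\qquad\Theta'=\frac H{B-A}.
\end{equation}
In particular, $\Phi_\theta''(t)=H(t)$ whenever $\Theta(t)=\theta$. By \eqref{eq:small},
\begin{equation}\label{eq:Thetasmall}
\Theta=1-\frac t2+O(t^2)\quad\text{and}\quad H\sim-\frac1{2t}\qquad\text{as }t\downarrow0.
\end{equation}

\begin{lemma}\label{lem:shape}
Let $\mu\ne\frac12$. There is $\bar t\in(0,\infty)$ such that $H<0$ on $(0,\bar t)$, so that $\Theta$ decreases on this interval from $1$ to $\bar\theta:=\Theta(\bar t)$, and the following hold.
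\begin{enumerate}
\item[\rm(a)] If $\mu<\frac12$, then $\bar\theta=0$, $H(\bar t)<0$, and $\Theta<0$ on $(\bar t,\infty)$.
\item[\rm(b)] If $\mu>\frac12$, then $\bar\theta>\frac12$, and $\Theta$ increases on $(\bar t,\infty)$.
\end{enumerate}
For $\theta\in(\bar\theta,1)$, the only local maximum of $\Phi_\theta$ is at the solution $t_\theta\in(0,\bar t)$ of $\Theta(t)=\theta$, and $\Phi_\theta''(t_\theta)<0$. We have $\Psi'>0$, and
\begin{equation}\label{eq:edge}
t_\theta=2(1-\theta)+O((1-\theta)^2),\qquad\Psi(\theta)\to0,\qquad\alpha(\theta)\to1\qquad\text{as }\theta\uparrow1.
\end{equation}
In case {\rm(b)}, the equation $\Psi(\theta)=\log\mu$ has a unique solution $\theta_c\in(\bar\theta,1)$.
\end{lemma}

\begin{proof}
The derivative $s'$ has the sign of $2\mu-1$ and is of exact order $\zeta$, while $w'=O(e^{-t})=o(\zeta)$. For large $t$, both $A$ and $B$ thus have the sign of $2\mu-1$.

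(a) Here $s'<0$ and $A=(s'+w')/u<0$. Wherever $\Theta\ge0$, we have $B\ge0$, hence $H<0$ and $\Theta'<0$. Since $\Theta(0+)=1$ and $\Theta<0$ for large $t$, the assertions follow with $\bar t$ the first zero of $\Theta$.

(b) Here $s'>0$ and $(uv)'=2ss'-2ww'>0$. Thus $A+B>0$, that is, $\Theta>\frac12$. Using $s''=(2s-1-\mu)s'$, we compute
\[
H'=s'(2s-1-\mu+A+B)-AB(A+B+2b).
\]
At a zero of $H$ we have $AB=-s'$, so that
\[
H'=s'\bigl(1+\mu+2(A+B)\bigr)>0.
\]
As $H$ is negative near $0$ and positive for large $t$, it has exactly one zero $\bar t$. This proves (b).

The statement on the local maximum now follows from \eqref{eq:Theta}. Differentiation gives $\Psi'(\theta)=\log(u(t_\theta)/v(t_\theta))>0$, and \eqref{eq:edge} follows from \eqref{eq:small} and \eqref{eq:Thetasmall}. In case (b), $\Phi_{\bar\theta}$ increases strictly to its limit $\log\mu$. Therefore $\Psi(\bar\theta+)=\Phi_{\bar\theta}(\bar t)<\log\mu<\Psi(1-)$, which gives $\theta_c$.
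\end{proof}

\subsection{Evaluation of the integral}

The next lemma is Laplace's method, in a form that remains valid when the maximum approaches $t=0$.

\begin{lemma}\label{lem:laplace}
Put $T:=\infty$ and $J:=(0,1)$ if $\mu<\frac12$, and $T:=\bar t$ and $J:=[\theta_1,1)$ if $\mu>\frac12$. Then, as $n\to\infty$ with $\theta\in J$,
\[
\frac n2\int_0^Tm_\theta\,e^{n\Phi_\theta}\,dt\ \sim\ S(x,y).
\]
\end{lemma}

\begin{proof}
By compactness, it suffices to treat sequences along which $\theta$ has a limit $\theta_\infty$.

\emph{Case 1: $\theta_\infty<1$.} By Lem.~\ref{lem:shape}, $\Phi_\theta$ is unimodal on $(0,T)$, and $t_\theta$ converges to a point of $(0,T)$ at which $H<0$. The functions $\Phi_\theta$ and $m_\theta$ are smooth in $(\theta,t)$, and $0<m_\theta\le C\zeta$. The usual Laplace method gives the equivalent
\[
\frac n2\,m_\theta(t_\theta)\sqrt{\frac{2\pi}{n|\Phi_\theta''(t_\theta)|}}\;e^{n\Psi(\theta)}=\sqrt{2\pi y}\;\alpha(\theta)\,e^{n\Psi(\theta)}.
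\]
Since $y\to\infty$, Stirling's formula finishes this case.

\emph{Case 2: $\theta_\infty=1$.} Now $nt_\theta\sim2y$ by \eqref{eq:edge}. Write $n\Phi_\theta(t)=y\log t+h(t)$, where $h:=x\log u+y\log(v/t)$. Then $|h''|\le Cn$ on $[0,1]$ and $h'(t_\theta)=-y/t_\theta$. Substitute $t=zt_\theta$ and put
\[
\ell(z):=z-1-\log z\ \ge\ \frac{(z-1)^2}{2(z\vee1)}.
\]
Fix a small $\delta>0$. For $t\le\delta$ and large $n$, Taylor's formula for $h$ yields
\[
|n\Phi_\theta(t)-n\Psi(\theta)+y\ell(z)|\le Cnt_\theta^2(z-1)^2\le Cy\,(t\vee t_\theta)\,\ell(z)\le C\delta\,y\,\ell(z),
\]
and $m_\theta(t)=1+O(\delta)$ by \eqref{eq:small}. The constants here do not depend on $\delta$. Consider
\[
\Lambda(\lambda):=\int_0^\infty e^{-\lambda\ell(z)}\,dz=e^\lambda\lambda^{-\lambda}\Gamma(\lambda).
\]
Since $|(\log\Lambda)'(\lambda)|=|\Gamma'(\lambda)/\Gamma(\lambda)-\log\lambda|\le1/\lambda$, we have $\Lambda((1\pm C\delta)y)=(1+O(\delta))\Lambda(y)$ uniformly in $y\ge1$. Restricting this integral to $z\le\delta/t_\theta$ causes a relative error $o(1)$, uniformly in $\lambda\ge\frac12$. Indeed, $\delta/t_\theta\to\infty$, $\ell(z)\ge z/2$ for large $z$, and $\Lambda(\lambda)\ge c\lambda^{-1/2}$. Consequently,
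\[
\frac n2\int_0^\delta m_\theta\,e^{n\Phi_\theta}\,dt=(1+O(\delta)+o(1))\,y\Lambda(y)\,e^{n\Psi(\theta)}.
\]
We have $y\Lambda(y)=y!\,(e/y)^y$ and $\alpha(\theta)\to1$, so the right side is $(1+O(\delta)+o(1))S(x,y)$. By \eqref{eq:basic}, the range $t>\delta$ contributes $O(ne^{-c\delta x})$. This is negligible because $\Psi(\theta)\to0$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:large}
If $\mu>\frac12$, then, as $n\to\infty$,
\[
I(x,y)\ \sim\ \frac{\mu^n}{2\mu-1}+S(x,y)\,\mathbf 1_{\{\theta\ge\theta_1\}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:uv} and \eqref{eq:tilde}, as $t\to\infty$ and uniformly in $\theta\in[0,1]$,
\[
\log\mu-\Phi_\theta(t)\sim\frac{(1-\mu)(2\mu-1)}\mu\,\zeta,\qquad m_\theta(t)\sim\frac{2(1-\mu)^2}\mu\,\zeta.
\]
Choose $T_1>\bar t$ such that $\Phi_\theta\le\log\mu-c\zeta$ on $[T_1,\infty)$ for all $\theta$. The substitution $z=n\zeta$ and dominated convergence give
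\[
\mu^{-n}\,\frac n2\int_{T_1}^\infty m_\theta\,e^{n\Phi_\theta}\,dt\ \to\ \frac{1-\mu}\mu\int_0^\infty e^{-(1-\mu)(2\mu-1)z/\mu}\,dz=\frac1{2\mu-1}.
\]

Suppose $\theta<\theta_1$. On $(0,T_1]$, we then have $\Phi_\theta\le\Phi_{\theta_1}\le\Psi(\theta_1)\vee\Phi_{\theta_1}(T_1)<\log\mu$. This range thus contributes $o(\mu^n)$.

Suppose $\theta\ge\theta_1$. The range $(0,\bar t)$ contributes $(1+o(1))S(x,y)$ by Lem.~\ref{lem:laplace}. On $[\bar t,T_1]$, Lem.~\ref{lem:shape} gives $\Phi_\theta\le\Phi_\theta(\bar t)\vee\Phi_\theta(T_1)$. The functions $\Psi(\theta)-\Phi_\theta(\bar t)$ and $\alpha(\theta)$ are continuous and positive on $[\theta_1,1)$ and have positive limits at $1$. Hence $\Phi_\theta(\bar t)\le\Psi(\theta)-c$ and $S(x,y)\ge c\,e^{n\Psi(\theta)}$. Since also $\Phi_\theta(T_1)\le\log\mu-c$, the range $[\bar t,T_1]$ contributes $o(S(x,y)+\mu^n)$.
\end{proof}

In the critical case, the integral reduces to a beta integral.

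\begin{lemma}\label{lem:critical}
Let $\mu=\frac12$, and let $D$ have a density on $[-1,1]$ proportional to $(1+z)^x(1-z)^y$. Then
\[
Q(x,y)=\binom nx^{-1}\Erw|D|^{-1/2}-2^{1-n}.
\]
Moreover, $\Erw|D|^{-1/2}\sim n^{1/4}\,\Erw|\xi+(x-y)/\sqrt n|^{-1/2}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
With $z=e^{-t}$, we have $u,v=(1\pm z)/2$ and $\tilde u,\tilde v=\frac12\sqrt z\pm z(1-\frac12\sqrt z)$. The function $f(z):=u^xv^y$ satisfies $(x/u-y/v)f=2f'$ and $(x/u+y/v)f=2nf-2zf'$. So \eqref{eq:I} and an integration by parts give
\[
I(x,y)=\frac12\int_0^1\left(\frac{nf(z)}{\sqrt z}+2(1-\sqrt z)f'(z)\right)dz=\frac{n+1}2\int_0^1\frac{f(z)}{\sqrt z}\,dz-2^{-n}.
\]
Interchanging $x$ and $y$ replaces $f(z)$ by $f(-z)$. Since $\frac{n+1}2\binom nxf$ is the density of $D$, the first assertion follows.

For the second, assume without loss of generality that $x\ge y$ and that $\eta:=(x-y)/\sqrt n$ has a limit $\eta_\infty\in[0,\infty]$. If $\eta_\infty<\infty$, Stirling's formula shows that the density of $\sqrt nD$ is uniformly bounded and converges pointwise to that of $\xi+\eta_\infty$. Hence $\Erw|\sqrt nD|^{-1/2}\to\Erw|\xi+\eta_\infty|^{-1/2}$, as required.

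If $\eta_\infty=\infty$, note that $D$ has mean $(x-y)/(n+2)$, variance at most $1/n$ and mode $(x-y)/n$. Both $\sqrt nD/\eta$ and $(\xi+\eta)/\eta$ therefore tend to $1$ in probability. Their densities are unimodal with mode $1$, and so are at most $2$ on $(-\infty,\frac12]$. By uniform integrability, the absolute moments of order $-\frac12$ of both variables tend to $1$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:uniform}}

Part (a) follows from Thm.~\ref{thm:bounds}(a) and Lem.~\ref{lem:laplace}, applied to $(x,y)$ and to $(y,x)$. Part (b) follows from Thm.~\ref{thm:bounds}(a) and Lem.~\ref{lem:critical}, because $2^{-n}=o(Q(x,y))$. For (c), we have $y/n\le\frac12<\theta_1$, so Lem.~\ref{lem:large} gives
\[
Q(x,y)\sim\frac{2\mu^n}{2\mu-1}+S(x,y)\,\mathbf 1_{\{\theta\ge\theta_1\}}.
\]
Insert this into Thm.~\ref{thm:bounds}(b). The errors are $o(Q(x,y))$, and hence $o(q_{x,y})$ by \eqref{eq:bounds}.\qed

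\section{Proof of Thm.~\ref{thm:diag}}\label{sec:diag}

Put $\varphi:=uv=s^2-w^2=e^{2\Phi_{1/2}}$. With $z=e^{-t}$, the right side of \eqref{eq:kappa} is $\sup_t\varphi(t)$.

If $\mu\ge\frac12$, then $\varphi'=2ss'-2ww'>0$, so this supremum is $\varphi(\infty)=\mu^2$. The asserted asymptotics follow from Thm.~\ref{thm:uniform}(b) and (c). For $\mu=\frac12$, we use $\binom{2x}x\sim4^x/\sqrt{\pi x}$ and $\Erw|\xi|^{-1/2}=2^{-1/4}\Gamma(\frac14)/\sqrt\pi$.

Now let $\mu<\frac12$. By Lem.~\ref{lem:shape}, $\varphi$ increases up to $t_{1/2}$ and then decreases strictly to $\mu^2$. Thm.~\ref{thm:uniform}(a) gives
\[
q_{x,x}\sim2S(x,x)\sim2\sqrt{2\pi x}\,\alpha(\tfrac12)\,\varphi(t_{1/2})^x,
\]
so $\kappa=\varphi(t_{1/2})>\mu^2$. It remains to prove $\kappa<\mu/2$. By \eqref{eq:backward},
\begin{equation}\label{eq:phi}
\varphi'=2\mu s-2(1+\mu-s)\varphi,\qquad\text{and thus}\qquad\kappa=\frac{\mu\,s(t_{1/2})}{1+\mu-s(t_{1/2})}.
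\end{equation}
It therefore suffices to show that $s(t_{1/2})<(1+\mu)/3$.

Consider the time $\hat t:=\frac{\log(2-\mu)}{1-\mu}<1$. Then $\zeta(\hat t)=1/(2-\mu)$, and \eqref{eq:uv} gives $s(\hat t)=(1+\mu)/3$ and $w(\hat t)=e^{-\mu\hat t}/3$. Hence
\[
9\varphi(\hat t)=(1+\mu)^2-e^{-2\mu\hat t}<(1+\mu)^2-(1-2\mu)=4\mu+\mu^2<\tfrac92\,\mu.
\]
By \eqref{eq:phi}, $\varphi'(\hat t)=\frac23(1+\mu)(\mu-2\varphi(\hat t))>0$, so $t_{1/2}>\hat t$. Since $s$ is strictly decreasing, $s(t_{1/2})<(1+\mu)/3$.\qed

\section{Proofs of Cor.~\ref{cor:axis} and of Prop.~\ref{prop:series}}\label{sec:additional}

\begin{proof}[Proof of Cor.~\ref{cor:axis}]
If $\mu=\frac12$, Thm.~\ref{thm:uniform}(b) gives $q_{x,y}\sim\binom ny^{-1}\sim y!\,x^{-y}$. Otherwise, \eqref{eq:small} and \eqref{eq:edge} yield
\[
n\Psi(\theta)=y\log\frac{2\mu y}{ex}+O(y^2/x)
\]
and $\alpha(\theta)\to1$. Hence $S(x,y)\sim(2\mu)^yy!\,x^{-y}=e^{-o(x)}$. The other term in Thm.~\ref{thm:uniform}(a) or (c) is exponentially small in $x$.
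\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:series}]
Let $R(j,k)$ be the probability under $\Prob_{j,1}$ that an exit occurs and that the first one is at level $k$. By \eqref{eq:BT}, $\sum_kR(j,k)\le q_{j,1}\le\rho$, so $\|R\|\le\rho$ on $\ell^\infty(\N)$. By symmetry and the strong Markov property, $K=\sum_{i\ge1}R^i$. Thus $\Id+K=(\Id-R)^{-1}$ and
\[
M=(\rho^2\,\Id-R)(\Id-R)^{-1}.
\]
For complex $z$ with $|z|\le\rho$, we have
\[
\rho^2|1-z|^2-|\rho^2-z|^2=(1-\rho^2)(\rho^2-|z|^2)\ge0.
\]
By the spectral mapping theorem, the spectral radius of $M$ is at most $\rho$.

For $\mathbf p:=(1-q_{k,1})_{k\ge1}$, equation \eqref{eq:lastexit} at the points $(j,1)$ reads $(\Id+K)\mathbf p=\mathbf f$. Equivalently, $(\Id-M)\mathbf p=(1-\rho^2)\mathbf f$. This gives the first series, and inserting it into \eqref{eq:lastexit} gives the second. Since $\|M^i\|=O(\rho_1^i)$, the truncation error is $O(\rho_1^l)\,Q(x,y)$, and $Q(x,y)\le(1-\mu)^{-2}q_{x,y}$ by \eqref{eq:bounds}.
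\end{proof}

\end{document}
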